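\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\PrePer}{PrePer}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Counting rational preperiodic points in families of polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a one-parameter family of polynomial maps on affine space whose members have finitely many preperiodic points over every finitely generated field of characteristic zero, but an unbounded number over $\Q$. This gives a negative answer, over every such field, to a question of Poonen that generalizes both the uniform Mordell conjecture and the Morton--Silverman conjecture. We also give examples in dimensions four and five.
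\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finitely generated field of characteristic zero and let $f$ be an endomorphism of a variety $X$ over $K$. Several of the basic finiteness theorems of arithmetic geometry are statements about the set of rational preperiodic points,
\[
\PrePer(f,K):=\{P\in X(K)\,:\,\text{the forward orbit of $P$ under $f$ is finite}\}.
\]
If $X$ is a curve of genus at least two and $f$ is the identity, then this set is $X(K)$, which is finite by Faltings' theorem. If $X$ is an abelian variety and $f$ is multiplication by $2$, then it is the torsion subgroup of $X(K)$. If $X=\PP^N$ and $\deg(f)\geq2$, then it is finite by Northcott's height argument.

In each case the size of the set is expected to stay bounded when $(X,f)$ moves in an algebraic family. For curves this is the uniform Mordell conjecture, which follows from the Bombieri--Lang conjecture \cite{CHM}. For abelian varieties it is the torsion conjecture, proved for elliptic curves by Merel \cite{Merel}. For $\PP^N$ it is the conjecture of Morton and Silverman \cite{MS}; see \cite{DP,Looper} for results on unicritical polynomials. In 2012 Poonen asked whether a single principle lies behind all three.

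\begin{question}[{\cite[Question 3.2]{Poonen}}]\label{question}
Let $k$ be a finitely generated field of characteristic zero, let $X\to S$ be a morphism of $k$-schemes of finite type, and let $f$ be an endomorphism of $X$ over $S$. Write $f_s$ for the induced map on the fiber over $s$, and fix $D\geq1$. Is the set of cardinalities
\[
\big\{\#\PrePer(f_s,L)\,:\,[L:k]=D,\ s\in S(L)\big\}
\]
necessarily finite?
\end{question}

Fibers with infinitely many rational preperiodic points contribute only the value $\aleph_0$. The question is therefore whether finiteness, whenever it holds, holds uniformly.

Poonen observed that the analogous statement fails in positive characteristic, and over a certain field of characteristic zero that is not finitely generated \cite[\S1.4]{Poonen}. Over $\Q$ there are polynomials and H\'enon maps with many rational preperiodic points \cite{DH,KKPS}, but their degrees grow with the number of points. Matsuzawa and Sano \cite{MatsuzawaSano} recently showed that the isolated periodic points of an automorphism of affine space can have unbounded height; this is a statement about points over $\overline{\Q}$. Finally, the Diophantine definition of $\Z$ in $\Q$ due to Bhargava and Burungale \cite{BB} realizes finite sets of any size as \emph{projections} of the sets $X_s(\Q)$ in one family, but it does not make the sets $X_s(\Q)$ themselves finite.

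In this paper we show that the answer to Question \ref{question} is no, even for an explicit family of polynomial maps in which every fiber has finitely many rational preperiodic points.

\begin{theorem}\label{thm:main}
Put $G=1+(z-c)^5$, and let $f_c:\A^7\to\A^7$ be the dominant polynomial map of degree $8$ given by
\[
f_c(u,w,z,a,b,s,t)=\big(uw,\ w^2-uw,\ z+uz^2+u^6,\ b,\ Gab^2,\ t,\ (2+5Gb^2)t-s-5\big).
\]
Then the following statements hold for every finitely generated field $K$ of characteristic zero:
\begin{enumerate}
\item[\textup{(1)}] $\PrePer(f_c,K)$ is finite for every $c\in K$.
\item[\textup{(2)}] The number of periodic points of $f_c$ in $K^7$ does not depend on $c\in K$.
\item[\textup{(3)}] For every $n\geq1$ there is an explicit integer $c_n$ such that $\#\PrePer(f_{c_n},\Q)\geq n+2$.
\end{enumerate}
\end{theorem}

In particular, one family serves for all fields and all degrees.

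\begin{corollary}\label{cor:main}
Question \ref{question} has a negative answer for every $k$ and every $D$.
\end{corollary}

\begin{remark}
Poonen also proposed variants in which one counts the components of the Zariski closure, or of the real closure, of the set of rational preperiodic points \cite[\S3.1]{Poonen}. The sets in Theorem \ref{thm:main} are finite, so these variants have negative answers as well.
\end{remark}

\begin{remark}
The maps $f_c$ contract curves, and so they do not extend to endomorphisms of $\PP^7$. Thus Theorem \ref{thm:main} does not decide the Morton--Silverman conjecture. Nor does it decide the case $f=\mathrm{id}$ of Question \ref{question}, which Poonen poses separately \cite[Questions 1.2 and 1.3]{Poonen}.
\end{remark}

If we do not ask for one family that works over all fields, then we can lower the dimension. Recall that a field is \emph{formally real} if a sum of squares in it vanishes only when each term does. Over such fields, and in particular over $\Q$, five variables suffice and the preperiodic points that we construct are integral.

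\begin{theorem}\label{thm:real}
Let $h_c:\A^5\to\A^5$ be given by
\[
h_c(u,w,z,a,b)=\big(uw,\ w^2-uw,\ z+uz^2+u^6,\ b,\ b^2+2b-a+(z-c)^2\big).
\]
If $K$ is a finitely generated formally real field and $c\in K$, then $\PrePer(h_c,K)$ is finite and contains exactly two periodic points. On the other hand, $h_{c_n}$ has at least $n+2$ preperiodic points in $\Z^5$ for every $n\geq1$.
\end{theorem}

Lastly, we reach dimension four by leaving affine space.

\begin{theorem}\label{thm:four}
Let $K$ be a finitely generated field of characteristic zero. Then there is a family of endomorphisms $F_c$ of $\A^3\times\PP^1$, defined over $\Q$ and parametrized by $c\in\A^1$, such that $\PrePer(F_c,K)$ is finite for all $c\in K$ and $\#\PrePer(F_{c_n},\Q)\geq n+2$ for all $n\geq1$.
\end{theorem}

The three theorems are proved in the same way. Each map is a skew product over
\begin{equation}\label{phi}
\phi(u,w,z)=(uw,\ w^2-uw,\ z+uz^2+u^6),
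\end{equation}
which fixes the $z$-axis pointwise. We first show that each point of this axis has only finitely many $K$-rational iterated preimages, although these finite sets can be arbitrarily large; see Proposition \ref{prop:basin} and Lemma \ref{lem:chain}. The map $\phi$ is not yet a counterexample, because it has a whole line of fixed points. The remaining coordinates destroy the periodicity of all but finitely many points on that line, and the parameter $c$ chooses which ones survive. These coordinates evolve invertibly along the orbits that matter, so a long orbit of $\phi$ ending at $(0,0,c)$ can be lifted backwards to the skew product; see Proposition \ref{prop:skew}.

\section{Auxiliary results}

Throughout, $K$ is a finitely generated field of characteristic zero. Such a field embeds in $\mathbb{C}$, and the algebraic closure of $\Q$ in $K$ is a number field. In particular, the group $\mu(K)$ of roots of unity in $K$ is finite.

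We collect here the facts needed to bound trees of rational preimages and to find the periodic points in the extra coordinates. The only deep one is Faltings' theorem that a curve of geometric genus at least two has finitely many points over $K$; see \cite{Faltings} for number fields and \cite[Chapter VI]{FW} in general. We use it in the following form.

\begin{theorem}[Faltings]\label{thm:faltings}
If $R\in K[x]$ has at least five roots of odd multiplicity in $\overline{K}$, then $Y^2=R(x)$ has only finitely many solutions in $K^2$.
\end{theorem}

We apply this first to the curves contracted by $\phi$. It is important that no value of $\gamma$ is exceptional.

\begin{lemma}\label{lem:curve}
For every $\gamma\in K$, the equation $z+uz^2+u^6=\gamma$ has only finitely many solutions $(u,z)\in K^2$.
\end{lemma}

\begin{proof}
A solution satisfies $(2uz+1)^2=R(u)$, where $R(u)=1+4\gamma u-4u^7$. Suppose that $r$ is a multiple root of $R$. Then
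\[
0=R(r)-rR'(r)=1+24r^7\qquad\text{and}\qquad 0=R'(r)=4\gamma-28r^6.
\]
Hence $r\neq0$, and $r=r^7/r^6$ is determined by $\gamma$. Moreover, $R''(r)=-168r^5\neq0$. Thus $R$ has at most one multiple root, and such a root is double. It follows that $R$ has at least five simple roots, so Theorem \ref{thm:faltings} leaves finitely many values of $u$. Each of these gives at most two values of $z$.
\end{proof}

To bound the depth of a tree of preimages, we use valuations that are unramified over $\Q$.

\begin{lemma}\label{lem:valuation}
Let $T\subset K^*$ be finite. Then there is a prime number $p$ and a discrete valuation $\nu:K^*\to\Z$ such that $\nu(p)=1$ and $\nu(\alpha)=0$ for all $\alpha\in T$.
\end{lemma}

\begin{proof}
Choose a finitely generated ring $A$ with fraction field $K$ in which the elements of $T$ are units. By generic smoothness, after inverting one more element we may assume that $A$ is smooth over $\Z$. The image of $\operatorname{Spec}A$ in $\operatorname{Spec}\Z$ is then open and non-empty, so $A/pA\neq0$ for some prime $p$. Moreover, $A/pA$ is reduced. The localization of $A$ at a prime ideal minimal over $pA$ is therefore a discrete valuation ring with uniformizer $p$, and we take $\nu$ to be its valuation.
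\end{proof}

\begin{lemma}\label{lem:depth}
Let $\alpha_0\in K^*$. Then there is an integer $p$ with the following property: if $\alpha_1,\dots,\alpha_m\in K^*$ satisfy $\alpha_{i-1}=i\alpha_i^2$ for $1\leq i\leq m$, then $m<p$.
\end{lemma}

\begin{proof}
Take $p$ and $\nu$ from Lemma \ref{lem:valuation} with $T=\{\alpha_0\}$, and suppose that $m\geq p$. Since $\nu(i)=0$ for $0<i<p$, induction gives $\nu(\alpha_i)=0$ for $i<p$. But then $0=\nu(\alpha_{p-1})=1+2\nu(\alpha_p)$, which is impossible.
\end{proof}

Finally, we record two facts about periodic solutions of recurrences.

\begin{lemma}\label{lem:recurrence}
Let $(M_j)_{j\in\Z}$ be a periodic sequence in $K^*$ with $M_{j+1}=M_{j-1}M_j^2$ for all $j$. Then the following statements hold:
\begin{enumerate}
\item[\textup{(1)}] Every $M_j$ is a root of unity.
\item[\textup{(2)}] The only periodic sequence $(d_j)_{j\in\Z}$ in $K$ with $d_{j+1}+d_{j-1}=(2+5M_j)d_j$ for all $j$ is the zero sequence.
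\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a period of $(M_j)$, and let $A=\left(\begin{smallmatrix}0&1\\1&2\end{smallmatrix}\right)$ act on the abelian group $(K^*)^2$. Then $A$ sends $(M_{j-1},M_j)$ to $(M_j,M_{j+1})$. Hence each of these pairs is killed by $A^N-I$, and so by the integer $\det(A^N-I)$. This integer is non-zero, since the eigenvalues of $A$ are $1\pm\sqrt2$. This proves (1).

For (2), embed $K$ in $\mathbb{C}$ and choose $j$ with $|d_j|$ maximal. By (1) we have $|2+5M_j|\geq3$. Therefore $3|d_j|\leq|d_{j+1}|+|d_{j-1}|\leq2|d_j|$, and so $d_j=0$.
\end{proof}

\section{Point-counting in backward orbits}

We now turn to the map $\phi$ in \eqref{phi}. Its dynamics can be read off from the identities
\begin{equation}\label{counter}
\phi(u,xu,z)=\big(xu^2,\ (x-1)\,xu^2,\ z+uz^2+u^6\big)
\qquad\text{and}\qquad
\phi(0,w,z)=(0,w^2,z).
\end{equation}
Thus the ratio $x=w/u$ is a counter that drops by one at each step, and once it reaches zero the orbit falls onto the $z$-axis. Storing a counter and a running product in the coordinates of a polynomial map is a standard device for polynomial recurrences; see, for instance, \cite{CMPPS}. The purpose of the third coordinate of $\phi$ is to give the contracted curves genus at least two.

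For $\gamma\in K$, let $B(\gamma)$ be the set of points $P\in\PrePer(\phi,K)$ whose orbit contains a point of the form $(0,w,\gamma)$.

\begin{proposition}\label{prop:basin}
Every point of $\PrePer(\phi,K)$ lies in $B(\gamma)$ for some $\gamma\in K$, and every set $B(\gamma)$ is finite.
\end{proposition}

\begin{proof}
Let $P\in\PrePer(\phi,K)$ and write $\phi^j(P)=(u_j,w_j,z_j)$. If $u_0=0$, then \eqref{counter} shows that $w_0\in\mu(K)\cup\{0\}$ and that $z_j=z_0$ for all $j$. Hence $P\in B(z_0)$, and each $B(\gamma)$ contains only finitely many points of this kind.

Now suppose that $u_0\neq0$. By \eqref{counter}, whenever $u_jw_j\neq0$ we have
\[
u_{j+1}\neq0\qquad\text{and}\qquad w_{j+1}/u_{j+1}=w_j/u_j-1.
\]
If no $w_j$ were zero, then these ratios would be pairwise distinct and the orbit would be infinite. So there is a least $m\geq0$ with $w_m=0$. Then $u_0,\dots,u_m$ are non-zero, and
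\begin{equation}\label{tail}
w_j=(m-j)u_j,\qquad u_{j+1}=(m-j)u_j^2,\qquad z_{j+1}=z_j+u_jz_j^2+u_j^6
\end{equation}
for $0\leq j\leq m$. In particular, $\phi^{m+1}(P)$ is the fixed point $(0,0,\gamma)$, where $\gamma=z_m+u_mz_m^2+u_m^6$. Thus $P$ lies in $B(\gamma)$ for this value of $\gamma$ and for no other.

It remains to show that a given $\gamma$ arises from only finitely many such $P$. By Lemma \ref{lem:curve} there are finitely many possibilities for $(u_m,z_m)$; fix one of them. The elements $\alpha_i=u_{m-i}$ satisfy $\alpha_{i-1}=i\alpha_i^2$ by \eqref{tail}, so Lemma \ref{lem:depth} leaves finitely many possibilities for $m$; fix one of these too. For $j<m$, the equations \eqref{tail} give at most four choices of $(u_j,w_j,z_j)$ for each $(u_{j+1},z_{j+1})$. Hence there are at most $4^m$ choices of $P$.
\end{proof}

On the other hand, we get large sets $B(\gamma)$ by iterating forwards and letting the orbit choose $\gamma$.

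\begin{lemma}\label{lem:chain}
Let $n\geq1$, write $\phi^j(1,n,0)=(u_j,w_j,z_j)\in\Z^3$, and put $c_n:=z_{n+1}$. Then $\phi^{n+1}(1,n,0)=(0,0,c_n)$ and
\[
0=z_0<z_1<\dots<z_n\leq c_n-2.
\]
\end{lemma}

\begin{proof}
By \eqref{counter} and induction, $u_j\geq1$ and $w_j=(n-j)u_j$ for $0\leq j\leq n$. In particular $w_n=0$, so that $u_{n+1}=w_{n+1}=0$. Moreover, $z_{j+1}-z_j=u_jz_j^2+u_j^6\geq1$ for $0\leq j\leq n$. Hence $z_n\geq1$, and so $c_n-z_n\geq2$.
\end{proof}

\begin{example}\label{eg:chain}
We have $c_1=3$ and $c_2=22119$, since
\[
(1,1,0)\mapsto(1,0,1)\mapsto(0,0,3)
\]
and
\[
(1,2,0)\mapsto(2,2,1)\mapsto(4,0,67)\mapsto(0,0,22119).
\]
\end{example}

Next we need a way to keep $B(c_n)$ while discarding all but finitely many of the other sets $B(\gamma)$. The following definition lists what is required.

\begin{definition}\label{def:filter}
Let $V$ be a variety and let $H:\A^1\times V\to V$ be a morphism, both defined over $\Q$, and write $H_y=H(y,\cdot)$. We call $H$ a \emph{filter} for $K$ if there are an open subvariety $U\subseteq V$ defined over $\Q$ and a polynomial $g\in\Q[y]$, with no integer root $y\leq-2$, such that the following properties hold:
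\begin{enumerate}
\item[(F1)] If $L\in\{\Q,K\}$, $y\in L$ and $g(y)\neq0$, then $H_y$ maps $U(L)$ bijectively onto itself.
\item[(F2)] Suppose that $y_j\in K$ and $v_j\in V(K)$ satisfy $v_{j+1}=H_{y_j}(v_j)$ for all $j\geq0$, and that the $v_j$ take only finitely many values. Then $g(y_j)\neq0$ and $v_j\in U(K)$ for all $j$.
\item[(F3)] The set $\Pi=\{(y,v)\in K\times V(K)\,:\,\text{$v$ is periodic under $H_y$}\}$ is finite.
\item[(F4)] $H_0$ has a fixed point in $U(\Q)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:aut}
If every $H_y$ is an automorphism of $V$, then (F1) and (F2) hold with $U=V$ and $g=1$.
\end{remark}

\begin{proposition}\label{prop:skew}
Let $H$ be a filter for $K$, and define endomorphisms $F_c$ of $\A^3\times V$ by
\[
F_c(u,w,z,v)=\big(\phi(u,w,z),\,H_{z-c}(v)\big).
\]
Then the following statements hold:
\begin{enumerate}
\item[\textup{(1)}] For every $c\in K$,
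\[
\#\PrePer(F_c,K)\leq\sum_{(y,v)\in\Pi}\#B(c+y)<\infty.
\]
\item[\textup{(2)}] For every $c\in K$, the $K$-rational periodic points of $F_c$ are the points $(0,w,c+y,v)$, where $(y,v)\in\Pi$ and $w\in K$ is periodic under squaring.
\item[\textup{(3)}] For every $n\geq1$, the map $F_{c_n}$ has a $\Q$-rational orbit with exactly $n+2$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(P_0,v_0)\in\PrePer(F_c,K)$, and write $F_c^j(P_0,v_0)=(P_j,v_j)$ with $P_j=(u_j,w_j,z_j)$. Put $y_j=z_j-c$, so that $v_{j+1}=H_{y_j}(v_j)$. By (F2), we have $g(y_j)\neq0$ and $v_j\in U(K)$ for all $j$.

The point $P_0$ is preperiodic under $\phi$. Hence, by Proposition \ref{prop:basin}, there is a least $m\geq0$ with $u_m=0$. By \eqref{counter}, all of the $y_j$ with $j\geq m$ have the same value $y$, and $P_0\in B(c+y)$. Therefore $v_m$ has finite orbit under $H_y$. Since $H_y$ permutes $U(K)$ by (F1), the point $v_m$ is periodic, that is, $(y,v_m)\in\Pi$.

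Now $P_0$ determines $m$ and $y_0,\dots,y_{m-1}$, and the maps $H_{y_j}$ are injective on $U(K)$. Hence $v_0$ is determined by $P_0$ and $v_m$. This gives the inequality in (1), and the sum is finite by (F3) and Proposition \ref{prop:basin}.

If $(P_0,v_0)$ is periodic, then $m=0$, because the plane $u=0$ is mapped into itself. On that plane $F_c(0,w,z,v)=(0,w^2,z,H_{z-c}(v))$, and (2) follows.

For (3), let $P_j=\phi^j(1,n,0)=(u_j,w_j,z_j)$ and $y_j=z_j-c_n$. By Lemma \ref{lem:chain}, the numbers $y_0,\dots,y_n$ are integers not exceeding $-2$, so none of them is a root of $g$. Let $v_{n+1}\in U(\Q)$ be a fixed point of $H_0$. Using (F1), choose $v_n,v_{n-1},\dots,v_0\in U(\Q)$ in turn so that $H_{y_j}(v_j)=v_{j+1}$. Then $F_{c_n}(P_j,v_j)=(P_{j+1},v_{j+1})$ for $0\leq j\leq n$, and $(P_{n+1},v_{n+1})=(0,0,c_n,v_{n+1})$ is fixed. These $n+2$ points have distinct $z$-coordinates.
\end{proof}

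It remains to find a single filter on affine space that works for every $K$.

\begin{proof}[(Proof of Theorem \ref{thm:main})]
Let $V=\A^4$, let $U=\{ab\neq0\}$, let $g(y)=1+y^5$, and put
\[
H_y(a,b,s,t)=\big(b,\ g(y)ab^2,\ t,\ (2+5g(y)b^2)t-s-5\big).
\]
Then $f_c$ is the map $F_c$ of Proposition \ref{prop:skew}, so it suffices to show that $H$ is a filter for $K$. Note that the only rational root of $g$ is $-1$.

For (F1), suppose that $g(y)\neq0$. Then $H_y$ maps $U$ into $U$, and the unique preimage of $(a',b',s',t')\in U$ is given by
\[
b=a',\qquad a=\frac{b'}{g(y)b^2},\qquad t=s',\qquad s=(2+5g(y)b^2)t-5-t'.
\]
Since $\phi$ is dominant by \eqref{counter}, this also shows that $f_c$ is dominant.

For (F2), write $v_j=(a_j,b_j,s_j,t_j)$ and suppose that $g(y_j)a_jb_j=0$ for some $j$. Then $b_i=0$ for all $i>j$, and consequently
\[
t_{i+1}-s_{i+1}=(2t_i-s_i-5)-t_i=(t_i-s_i)-5\qquad\text{for all $i>j$}.
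\]
Hence the $v_i$ take infinitely many values.

For (F3), let $(a,b,s,t)\in K^4$ be periodic under $H_y$, where $y\in K$. We may write its orbit as $(b_{j-1},b_j,t_{j-1},t_j)$ for periodic sequences $(b_j)_{j\in\Z}$ and $(t_j)_{j\in\Z}$, with $j=0$ giving the initial point. By (F2), the elements $M_j=g(y)b_j^2$ are non-zero. The definition of $H_y$ gives
\begin{equation}\label{recurrences}
M_{j+1}=g(y)^3b_{j-1}^2b_j^4=M_{j-1}M_j^2
\qquad\text{and}\qquad
t_{j+1}+t_{j-1}=(2+5M_j)t_j-5.
\end{equation}
By Lemma \ref{lem:recurrence}(1), each $M_j$ lies in $\mu(K)$. Thus $(y,M_0/b_0)$ is a $K$-point on one of the finitely many curves
\[
Y^2=\zeta(1+y^5),\qquad\zeta\in\mu(K).
\]
Theorem \ref{thm:faltings} therefore leaves finitely many possibilities for $y$. Since $g(y)a^2$ and $g(y)b^2$ lie in $\mu(K)$, there are finitely many possibilities for $(y,a,b)$.

Moreover, $(y,a,b)$ determines $(s,t)$. Indeed, two periodic points with the same $(y,a,b)$ have the same sequence $(M_j)$. By \eqref{recurrences}, the difference of their sequences $(t_j)$ is a periodic solution of the recurrence in Lemma \ref{lem:recurrence}(2), and so it vanishes. Hence $\Pi$ is finite.

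Finally, (F4) holds because $H_0$ fixes $(1,1,1,1)$. The three statements of the theorem now follow from the three statements of Proposition \ref{prop:skew}.
\end{proof}

\begin{proof}[(Proof of Corollary \ref{cor:main})]
Take $S=\A^1_k$ with coordinate $c$, take $X=\A^7_k\times S$, and let $f(P,c)=(f_c(P),c)$. Fix an extension $L/k$ of degree $D$. For instance, if $p$ is a prime given by Lemma \ref{lem:valuation} for $k$, then $L=k(p^{1/D})$ has degree $D$ by Eisenstein's criterion. The field $L$ is finitely generated, so Theorem \ref{thm:main} gives
\[
n+2\leq\#\PrePer(f_{c_n},L)<\infty\qquad\text{for all $n\geq1$}.
\]
Hence $\#\PrePer(f_s,L)$ takes infinitely many values as $s$ ranges over $S(L)$.
\end{proof}

\section{Preperiodic points in dimensions four and five}

We prove Theorems \ref{thm:real} and \ref{thm:four} by exhibiting filters of dimensions two and one. Both consist of automorphisms, so by Remark \ref{rem:aut} only (F3) and (F4) need to be checked.

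The first filter is a family of H\'enon maps. It rests on the classical fact that a real H\'enon map has no periodic points before its first fixed point appears; see \cite{DN}. For the family that we need, this follows by summing around a cycle.

\begin{proof}[(Proof of Theorem \ref{thm:real})]
Let $V=\A^2$ and $H_y(a,b)=(b,\ b^2+2b-a+y^2)$, so that $h_c$ is the map $F_c$ of Proposition \ref{prop:skew}. A periodic orbit of $H_y$ in $K^2$ has the form $(b_{j-1},b_j)$, with $j\in\Z/N\Z$ and
\[
b_{j+1}-2b_j+b_{j-1}=b_j^2+y^2.
\]
Summing over $j$ gives $\sum_j(b_j^2+y^2)=0$. Since $K$ is formally real, $y$ and all of the $b_j$ vanish. Conversely, $H_0$ fixes $(0,0)$. Therefore $\Pi=\{(0,(0,0))\}$, and $H$ is a filter for $K$.

Proposition \ref{prop:skew} now shows that $\PrePer(h_c,K)$ is finite. The only elements of $K$ that are periodic under squaring are $0$ and $1$, so $h_c$ has exactly two periodic points in $K^5$. Finally, $H_y$ permutes $\Z^2$ when $y\in\Z$. Hence the orbit constructed in the proof of Proposition \ref{prop:skew}(3) lies in $\Z^5$.
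\end{proof}

\begin{example}
The first orbit in Example \ref{eg:chain} lifts to the orbit
\[
(1,1,0,33,4)\mapsto(1,0,1,4,0)\mapsto(0,0,3,0,0)
\]
of $h_3$, whose last point is fixed.
\end{example}

The second filter is a family of M\"obius transformations whose fixed points lie on a curve of genus two. Here we must avoid members of finite order, and for this reason the family depends on $K$.

\begin{proof}[(Proof of Theorem \ref{thm:four})]
Let $\Theta$ be the set of elements of $K$ of the form $\zeta+\zeta^{-1}$, where $\zeta\neq1$ is a root of unity in $\overline{K}$. Such a $\zeta$ has degree at most two over the algebraic closure of $\Q$ in $K$, so $\Theta$ is finite. Also $2\notin\Theta$. By Lemma \ref{lem:valuation}, there are a prime $p$ and a valuation $\nu$ on $K$ with $\nu(p)=1$ and $\nu(\theta-2)=0$ for all $\theta\in\Theta$.

Put $\tau(y)=2+py^5$, and let $H_y$ be the automorphism of $V=\PP^1$ given by the matrix
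\[
\begin{pmatrix}\tau(y)&-1\\1&0\end{pmatrix}.
\]
For $y=0$ this matrix is unipotent and is not the identity. Hence the fixed point $[1:1]$ is the only periodic point of $H_0$. In particular, (F4) holds.

Now let $y\in K^*$. Then $\tau(y)\neq2$. Moreover $\tau(y)\notin\Theta$, because $\nu(\tau(y)-2)\equiv1\pmod5$. Therefore the eigenvalues $\lambda$ and $\lambda^{-1}$ of the matrix are not roots of unity. Every positive power of the matrix then has two distinct eigenvalues, so the only periodic points of $H_y$ are its fixed points $[\lambda:1]$ and $[\lambda^{-1}:1]$. If these are $K$-rational, then $Y=(\lambda-\lambda^{-1})/y^2$ lies in $K$ and satisfies
\[
Y^2=\frac{\tau(y)^2-4}{y^4}=py\,(py^5+4).
\]
The right-hand side has six simple roots, so this happens for only finitely many $y\in K$ by Theorem \ref{thm:faltings}. This proves (F3), and the theorem follows from Proposition \ref{prop:skew}.
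\end{proof}

All of our examples depend on the fact that $\phi$ contracts the plane $w=0$ onto a line. We do not know the answer to Question \ref{question} when the maps $f_s$ are quasi-finite, or when one counts only periodic points. The quasi-finite case still contains the three conjectures recalled in the Introduction. It would also be of interest to decide whether there are counterexamples with fibers of dimension two or three, or among polynomial maps of degree two.

\end{document}
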